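\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newcommand{\w}{\omega}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\Ord}{\mathsf{TsL}_\Omega}
\newcommand{\TsLw}{\mathsf{TsL}_\omega}
\newcommand{\TsLone}{\mathsf{T_1sL}}
\newcommand{\sTsLone}{\mathsf{sT_1sL}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\cat}[2]{\mathsf{#1}{:}#2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Chain-compact and chain-finite semilattices via idempotent filters]{Characterizing chain-compact and chain-finite semilattices via idempotent filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banakh and Bardyla characterized chain-compact Hausdorff topological semilattices and chain-finite $T_1$ topological semilattices by the closedness of continuous homomorphic images of their closed subsemilattices. We give a short self-contained proof of both characterizations, including their versions for multimorphisms. The two closedness theorems and the compactness of closed chains all follow from one fact: on a $k$-complete topologized semilattice, an idempotent filter with a base of closed sets has non-empty intersection.
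\end{abstract}

\maketitle

\section{Introduction}

Completeness can often be recognized from outside. A metric space is complete exactly when it is closed in every larger metric space, and Raikov \cite{Raikov} obtained the corresponding result for topological groups. This paper concerns the analogous results for semilattices, where idempotent filters will take the place of Cauchy filters.

A {\em band} is a semigroup of idempotents, and a {\em semilattice} is a commutative band. We order a semilattice by letting $x\le y$ when $xy=x$, and write ${\uparrow}x=\{y:x\le y\}$ and ${\downarrow}x=\{y:y\le x\}$. A semigroup with an arbitrary topology is called {\em topologized}. It is {\em topological} if the multiplication is continuous, and {\em semitopological} if the multiplication is separately continuous. In a semitopological semilattice the cones ${\uparrow}x=\{y:xy=x\}$ are closed under the axiom $T_1$, and the cones ${\downarrow}x=\{y:xy=y\}$ are closed under the Hausdorff axiom. A topologized semilattice is
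\begin{itemize}
\item {\em chain-finite} if it has no infinite chains;
\item {\em chain-compact} if all its closed chains are compact;
\item {\em $k$-complete} if for every non-empty chain $C$ the points $\inf C$ and $\sup C$ exist and lie in the closure $\overline C$.
\end{itemize}

Stepp \cite{Stepp} showed that a semilattice is chain-finite if and only if all its homomorphic images in Hausdorff topological semilattices are closed. The main theorem of \cite{BB} extends this as follows.

\begin{theorem}[Banakh, Bardyla]\label{t:main}
Let $X$ be a topological semilattice.
\begin{enumerate}
\item A Hausdorff $X$ is chain-compact if and only if every continuous homomorphism from a closed subsemilattice of $X$ to a Hausdorff topological semilattice has closed image.
\item A $T_1$ semilattice $X$ is chain-finite if and only if every continuous homomorphism from a closed subsemilattice of $X$ to a $T_1$ topological semilattice has closed image.
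\end{enumerate}
\end{theorem}

We shall prove it in the stronger forms given in \cite{BB}, which need some more terminology. A {\em multimorphism} $\Phi:X\multimap Y$ of semigroups assigns to each $x\in X$ a possibly empty set $\Phi(x)\subset Y$, in such a way that $\Phi(x)\Phi(x')\subset\Phi(xx')$. We put $\Phi(X)=\bigcup_{x\in X}\Phi(x)$ and $\Phi^{-1}(F)=\{x:\Phi(x)\cap F\ne\emptyset\}$. If $\Phi^{-1}(F)$ is closed whenever $F$ is closed, then $\Phi$ is {\em upper semicontinuous}. A set is {\em $T_1$-closed} if it is closed, and {\em $T_2$-closed} if it contains every point all of whose closed neighborhoods meet it. A {\em $T_i$-multimorphism} is a multimorphism with $T_i$-closed values.

\begin{definition}
Let $\C$ be a class of topologized semigroups. A topologized semilattice $X$ is
\begin{itemize}
\item {\em $\cat e\C$-closed} if its isomorphic topological embeddings into members of $\C$ have closed images;
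\item {\em $\cat h\C$-closed} if its continuous homomorphisms into members of $\C$ have closed images;
\item {\em $\cat{pe}\C$-closed} (resp. {\em $\cat p\C$-closed}) if all its closed subsemilattices are $\cat e\C$-closed (resp. $\cat h\C$-closed);
\item {\em $\cat{m_i}\C$-closed} if $\Phi(X)$ is closed for every upper semicontinuous $T_i$-multimorphism $\Phi:X\multimap Y\in\C$.
\end{itemize}
\end{definition}

We write $\TS$ for the class of Hausdorff topological semigroups, $\TsLone$ and $\sTsLone$ for the classes of topological and of semitopological $T_1$ semilattices, and $\Ord$ for the class of ordinals with the order topology and the operation $\min$ or $\max$. Diagram~1 shows the principal equivalences for a Hausdorff semitopological semilattice. Here $\TsLone\subset\C_1\subset\sTsLone$ and $\Ord\subset\C_2\subset\TS$.
{\small
$$\xymatrix@C=13pt{
\mbox{chain-finite}\ar@{<=>}[rr]\ar@{=>}[d]&&\mbox{$\cat{m_1}{\C_1}$-closed}\ar@{<=>}[r]&\mbox{$\cat p{\C_1}$-closed}\ar@{<=>}[r]&\mbox{$\cat{pe}{\C_1}$-closed}\\
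\mbox{chain-compact}\ar@{<=>}[r]&\mbox{$k$-complete}\ar@{<=>}[r]&\mbox{$\cat{m_2}\TsLone$-closed}\ar@{<=>}[r]&\mbox{$\cat p{\C_2}$-closed}\ar@{<=>}[r]&\mbox{$\cat{pe}{\C_2}$-closed}
}$$}
\centerline{Diagram 1}
\smallskip

In \cite{BB} the two rows are proved by different methods. For a $k$-complete semilattice, a countable construction produces non-empty closed subsemilattices, which are then intersected by induction on cardinals. For a chain-finite semilattice, three interdependent sequences are constructed. A further argument, using the interval topology, shows that $k$-completeness implies chain-compactness.

Later papers treat homomorphisms into semitopological semilattices. Banakh, Bardyla and Gutik \cite{BBG} keep the countable stage and replace the induction by a topological form of Iwamura's Lemma. Banakh, Bardyla and Ravsky \cite{BBR} follow the countable stage by a transfinite sequence whose finite products stay in prescribed open sets; this needs a separation axiom stronger than the Hausdorff one. Osipov and Kazachenko \cite{OK} removed that axiom. They use idempotent ultrafilters and an induction, again with a separate countable stage, in which each point is accompanied by a small set having it in its closure. The closedness theorems of these three papers do not cover $T_1$ targets or multimorphisms.

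Our proof is closest to \cite{BBR} and \cite{OK}. Its recursion is the one in the Galvin--Glazer proof of Hindman's Theorem (see \cite{HS}). The transfinite use of this recursion in semilattices comes from \cite{BBR}, and the link between closed images and idempotent ultrafilters comes from \cite{OK}. What we add is the choice of a filter that is idempotent and at the same time has a base of closed sets. For such a filter the induction yields points in the members of the filter, and not merely in their closures, so neither an extra separation axiom nor the accompanying sets are needed. No separate countable stage is needed either. The resulting Theorem~\ref{t:filter} replaces all three arguments of \cite{BB} described above: we apply it in turn to closed neighborhoods, to open neighborhoods, and to closed subsets of a chain.

Sections~\ref{s:filter}--\ref{s:cf} prove Theorems 2.1, 3.1, 4.1 and 5.1 of \cite{BB}, and with them Theorem~\ref{t:main}. They use only Zorn's Lemma and textbook facts on chains, ordinals and compactness. The last two sections are supplements, in which we recover the discrete characterization \cite[Theorem 6.1]{BB} and the closedness theorem of \cite{OK}, both without ultrafilters.

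\section{Idempotent filters on $k$-complete topologized semilattices}\label{s:filter}

Let $X$ be a semilattice, and let $X^1$ be $X$ with an external unit $1$, which serves as the empty product. Given a filter $\F$ of non-empty subsets of $X$, for $s\in X^1$ and $A\subset X$ put
$$s^{-1}A=\{x\in X:sx\in A\}\quad\mbox{and}\quad A^\star=\{x\in A:x^{-1}A\in\F\}.$$
As usual, $\F$ is called {\em idempotent} if $A^\star\in\F$ for all $A\in\F$. Since $A^\star$ grows with $A$, it suffices to check this on a base of $\F$. Note that
\begin{equation}\label{eq:root}
\mbox{if $B\in\F$ and $BB\subset A$, then $B\subset A^\star$,}
\end{equation}
because every $b\in B$ satisfies $b=bb\in A$ and $B\subset b^{-1}A$.

\begin{theorem}\label{t:filter}
If an idempotent filter $\F$ on a $k$-complete topologized semilattice $X$ has a base of closed sets, then $\bigcap\F\ne\emptyset$.
\end{theorem}

\begin{proof}
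Otherwise, take a subfamily $\{A_\beta\}_{\beta<\kappa}$ of $\F$ with empty intersection and of the least possible cardinality $\kappa$. Then $\kappa$ is infinite, and after shrinking the sets $A_\beta$ we may assume that they are closed.

We choose points $x_\alpha$, $\alpha<\kappa$, recursively. Let $P_\alpha\subset X^1$ consist of the finite products of the points $x_\gamma$ with $\gamma<\alpha$, including the empty product. The subfamily
\begin{equation}\label{eq:family}
\{(s^{-1}A_\beta)^\star:\ \beta\le\alpha,\ s\in P_\alpha,\ s^{-1}A_\beta\in\F\}
\end{equation}
of $\F$ is finite for finite $\alpha$ and has cardinality at most $|\alpha|$ for infinite $\alpha$. By the minimality of $\kappa$, its members have a common point $x_\alpha$.

Let $\beta\le\alpha_1<\dots<\alpha_n<\kappa$, and put $s_0=1$ and $s_i=x_{\alpha_1}\cdots x_{\alpha_i}$. If $s_{i-1}^{-1}A_\beta\in\F$, as is the case for $i=1$, then $x_{\alpha_i}\in(s_{i-1}^{-1}A_\beta)^\star$. This says exactly that $s_i\in A_\beta$ and $s_i^{-1}A_\beta\in\F$. By induction, $s_n\in A_\beta$.

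Thus the closed set $A_\beta$ contains the subsemilattice $S_\beta$ generated by $\{x_\alpha:\beta\le\alpha<\kappa\}$. Hence $\bigcap_{\beta<\kappa}\overline{S_\beta}=\emptyset$, contrary to the following lemma.
\end{proof}

\begin{lemma}\label{l:nested}
Let $(S_\beta)_{\beta<\kappa}$ be a decreasing transfinite sequence of non-empty subsemilattices of a $k$-complete topologized semilattice $X$. Then $\bigcap_{\beta<\kappa}\overline{S_\beta}\ne\emptyset$.
\end{lemma}

\begin{proof}
First we check that every non-empty subsemilattice $S$ has $\inf S\in\overline S$. (In \cite[Lemma 1]{BBR} this is obtained by induction on $|S|$.) Let $P$ be the set of points $p\in X$ that lie above all lower bounds of $S$ and satisfy $pS\subset\overline S$. Then $S\subset P$ and $PS\subset P$. The infimum of a non-empty chain $C\subset P$ belongs to $P$, since $(\inf C)s=\inf(Cs)\in\overline{Cs}\subset\overline S$ for $s\in S$. So $P$ has a minimal element $p$ by Zorn's Lemma. Minimality gives $ps=p$ for all $s\in S$, whence $p=\inf S$ and $p\in\overline S$.

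The points $\inf S_\beta$ increase with $\beta$. For each $\gamma<\kappa$, their supremum is also the supremum of the chain $\{\inf S_\beta:\beta\ge\gamma\}\subset\overline{S_\gamma}$, and so lies in $\overline{S_\gamma}$.
\end{proof}

\section{Closedness of $k$-complete and chain-finite semilattices}\label{s:closed}

In this section we derive Theorems 2.1 and 4.1 of \cite{BB}. In the second one the target is no longer required to be commutative.

\begin{theorem}\label{t:T2}
Let $X$ be a $k$-complete topologized semilattice, $Y$ a topological band, and $\Phi:X\multimap Y$ an upper semicontinuous $T_2$-multimorphism. Then $\Phi(X)$ is $T_2$-closed in $Y$.
\end{theorem}

\begin{proof}
Suppose that all closed neighborhoods of $y\in Y$ meet $\Phi(X)$. The non-empty closed sets $\Phi^{-1}(\overline U)$, where $U$ is an open neighborhood of $y$, form a base of a filter $\F$. Given $U$, use $yy=y$ to find an open $V\ni y$ with $VV\subset U$. Then $\overline V\cdot\overline V\subset\overline U$, and hence
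$$\Phi^{-1}(\overline V)\cdot\Phi^{-1}(\overline V)\subset\Phi^{-1}(\overline U).$$
By \eqref{eq:root} the filter $\F$ is idempotent, so Theorem~\ref{t:filter} provides a point $x\in\bigcap\F$. The $T_2$-closed set $\Phi(x)$ meets all closed neighborhoods of $y$ and therefore contains $y$.
\end{proof}

\begin{theorem}\label{t:T1}
Let $X$ be a chain-finite semilattice, $Y$ a semitopological band, and $\Phi:X\multimap Y$ a $T_1$-multimorphism. Then $\Phi(X)$ is closed in $Y$.
\end{theorem}

\begin{proof}
Let $y\in\overline{\Phi(X)}$. The sets $\Phi^{-1}(U)$, where $U$ is an open neighborhood of $y$, form a base of a filter $\F$. Given $U$, consider the open neighborhood $V=\{v\in U:vy\in U\}$ of $y$. If $v\in\Phi(x)\cap V$, then $W=\{w\in Y:vw\in U\}$ is an open neighborhood of $y$, and $x\cdot\Phi^{-1}(W)\subset\Phi^{-1}(U)$. Hence $\Phi^{-1}(V)\subset\Phi^{-1}(U)^\star$, and $\F$ is idempotent.

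In the discrete topology $X$ is $k$-complete and all its subsets are closed. So Theorem~\ref{t:filter} provides a point $x\in\bigcap\F$, and $y\in\overline{\Phi(x)}=\Phi(x)$.
\end{proof}

\section{Characterizing chain-compactness}\label{s:cc}

The next result is \cite[Theorem 3.1]{BB}. Taking for $\C$ the class of Hausdorff topological semilattices, we get Theorem~\ref{t:main}(1).

\begin{theorem}\label{t:cc}
Let $X$ be a Hausdorff semitopological semilattice and let $\Ord\subset\C\subset\TS$. The following conditions are equivalent:
\begin{enumerate}
\item $X$ is chain-compact;
\item all maximal chains of $X$ are compact;
\item $X$ is $k$-complete;
\item $X$ is $\cat{m_2}\TsLone$-closed;
\item $X$ is $\cat p\C$-closed;
\item $X$ is $\cat{pe}\C$-closed;
\item all closed chains of $X$ are $\cat e\C$-closed;
\item $X$ has no closed chain topologically isomorphic to $(\kappa,\min)$ or $(\kappa,\max)$ for an infinite regular cardinal $\kappa$.
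\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Leftrightarrow(2)$ Every chain lies in a maximal one, and a maximal chain $M$ equals the closed set $\bigcap_{x\in M}({\uparrow}x\cup{\downarrow}x)$.
\smallskip

$(3)\Ra(1)$ As in \cite{BBw}, we use that every subset $A$ of a chain satisfies $AA\subset A$. By \eqref{eq:root}, a centered family of closed subsets of a closed chain generates an idempotent filter on $X$ with a base of closed sets. By Theorem~\ref{t:filter}, the family has a common point.
\smallskip

The implication $(3)\Ra(4)$ follows from Theorem~\ref{t:T2}, and $(5)\Ra(6)\Ra(7)$ hold by definition. Each of $(1)$ and $(7)$ implies $(8)$, since an infinite cardinal $\kappa$ is neither compact nor closed in $\kappa+1$.
\smallskip

$(4)\Ra(5)$ Let $h:Z\to Y\in\C$ be a continuous homomorphism on a closed subsemilattice $Z\subset X$. Since $Y$ is Hausdorff, the identities $uu=u$ and $uv=vu$ pass to the subsemigroup $\overline{h(Z)}$, which thus belongs to $\TsLone$. Extended by empty values outside $Z$, the map $h$ becomes an upper semicontinuous $T_2$-multimorphism $X\multimap\overline{h(Z)}$. By (4), $h(Z)=\overline{h(Z)}$.
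\smallskip

$(8)\Ra(3)$ As in \cite{BB}, we consider a shortest counterexample. The argument uses only that $X$ is a Hausdorff space with a partial order whose cones are closed, so by symmetry it suffices to treat suprema.

Call a non-empty chain $C$ {\em bad} if $\overline C$ contains no upper bound of $C$. An upper bound lying in $\overline C$ equals $\sup C$, because $\overline C\subset{\downarrow}b$ for every upper bound $b$. So we must show that there are no bad chains. Suppose there is one. Its cofinal subsets are bad, and one of them is well-ordered. Let $C=\{c_\alpha\}_{\alpha<\kappa}$ be a well-ordered bad chain of the least order type, enumerated increasingly. It has no largest element and no cofinal subset of smaller type, so $\kappa$ is an infinite regular cardinal.

By the minimality of $\kappa$, we can define a strictly increasing map $f:\kappa\to\overline C$ by $f(\alpha)=\sup_{\beta<\alpha}c_\beta$ for limit $\alpha>0$, and $f(\alpha)=c_\alpha$ for all other $\alpha$. For every non-empty bounded set $B\subset\kappa$ we have $f(\sup B)=\sup f(B)\in\overline{f(B)}$, again by minimality. Hence $f$ is continuous.

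Now let $B\subset\kappa$ be closed and $x\in\overline{f(B)}$. Since $C$ is bad, $x$ lies outside some cone ${\uparrow}c_\alpha$. This closed cone contains $f(\beta)$ for all $\beta>\alpha$. So $x$ lies in the closure of the compact set $f(B\cap[0,\alpha])$, and hence in $f(B)$. Thus $f$ is a closed embedding of $(\kappa,\min)$ into $X$, contrary to (8).
\end{proof}

\section{Characterizing chain-finiteness}\label{s:cf}

The theorem of this section contains \cite[Theorem 5.1]{BB}. For $\C=\TsLone$ it gives Theorem~\ref{t:main}(2).

\begin{theorem}\label{t:cf}
Let $X$ be a Hausdorff semitopological semilattice or a $T_1$ topological semilattice, and let $\TsLone\subset\C\subset\sTsLone$. The following conditions are equivalent:
\begin{enumerate}
\item $X$ is chain-finite;
\item $X$ is $\cat{m_1}\C$-closed;
\item $X$ is $\cat p\C$-closed;
\item $X$ is $\cat{pe}\C$-closed;
\item $X$ is Hausdorff and all its closed countable chains are $\cat e\C$-closed.
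\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{t:T1} gives $(1)\Ra(2)$. Extending homomorphisms by empty values gives $(2)\Ra(3)$, and $(3)\Ra(4)$ is immediate. In $(4)\Ra(5)$ only the Hausdorff property of a $T_1$ topological semilattice needs proof, and it is supplied by Lemma~\ref{l:cone} below.
\smallskip

$(5)\Ra(1)$ Suppose that $X$ has an infinite chain, and hence a strictly monotone sequence $C=\{c_n\}_{n\in\w}$. Put $K=\overline C$. If the sequence increases, then $K\subset\{c_0,\dots,c_{n-1}\}\cup{\uparrow}c_n$ for all $n$. So the points of $C$ are isolated in $K$, and any point of $K\setminus C$ is an upper bound of $C$ and hence equals $\sup C$. The symmetric statement holds for a decreasing sequence. Thus $K$ is a closed countable chain, and by (5) it is $\cat e\TsLone$-closed.

Since $\w$ is not closed in $\w+1$, we have $K\ne C$. So $K=C\cup\{p\}$, where $p$ is the only non-isolated point. The multiplication of $K$ is jointly continuous: at pairs with an isolated coordinate by separate continuity, and at $(p,p)$ because $UU\subset U$ for all $U\subset K$. By Lemma~\ref{l:cone}, $p$ cannot be the largest element of $K$. Therefore the sequence decreases and $p=\inf C$.

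Let $N$ be the semilattice $(\w+1,\max)$ with the cofinite topology. It belongs to $\TsLone$, since each fiber of $\max:N\times N\to N$ is either finite or equal to $(\{\w\}\times N)\cup(N\times\{\w\})$, and so is closed. The map $K\to N$ given by $c_n\mapsto n$ and $p\mapsto\w$ is a continuous homomorphism. Its graph $\Gamma$ is therefore a topologically isomorphic copy of $K$ in $K\times N\in\TsLone$. Every neighborhood of $p$ contains infinitely many points $c_n$, and every neighborhood of $0$ in $N$ is cofinite. Hence $(p,0)\in\overline\Gamma\setminus\Gamma$, a contradiction.
\end{proof}

The graph $\Gamma$ replaces the second of the two extensions constructed in \cite[Lemma 5.2]{BB}. The first one is reproduced in the next proof.

\begin{lemma}\label{l:cone}
If $X\in\TsLone$ is $\cat e\TsLone$-closed, then all cones ${\uparrow}p$ are open and $X$ is Hausdorff.
\end{lemma}

\begin{proof}
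Fix $p\in X$ and form the semilattice $Y=X\cup\{p'\}$, where $p'p'=p'$ and $p'x=xp'=px$ for $x\in X$. Let $X$ be an open subspace of $Y$, and let the sets $U'=\{p'\}\cup(U\setminus{\uparrow}p)$, for open neighborhoods $U\subset X$ of $p$, form a base at $p'$. Then $Y$ is a $T_1$-space, and the retraction $r:Y\to X$ with $r(p')=p$ is continuous. Away from $(p',p')$ the multiplication is given by $uv=r(u)r(v)$, so it is continuous there. It is continuous at $(p',p')$ because $VV\subset U$ implies $V'V'\subset U'$.

Consequently $X$ is closed in $Y$, which means that $U\subset{\uparrow}p$ for some open $U\ni p$. Then ${\uparrow}p=\{x:xp\in U\}$ is open. The upper cones are also closed and they separate points, so $X$ is Hausdorff.
\end{proof}

This completes the proof of Theorem~\ref{t:main} and of the equivalences in Diagram~1.

\section{Characterizing chain-finiteness of discrete semilattices}

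Following \cite{BB}, a Hausdorff topological semilattice belongs to the class $\TsLw$ if each of its non-isolated points lies in a clopen chain algebraically isomorphic to $(\w+1,\min)$, or if the same holds with $\max$ in place of $\min$.

\begin{theorem}[{\cite[Theorem 6.1]{BB}}]
Let $X$ be a discrete semilattice and let $\TsLw\subset\C\subset\sTsLone$. Each of the following properties of $X$ is equivalent to chain-finiteness: chain-compactness, $k$-completeness, $\cat e\TsLw$-closedness, and $\cat a\C$-closedness for any one of $\mathsf a\in\{\mathsf{m_1},\mathsf{m_2},\mathsf p,\mathsf h,\mathsf e\}$.
\end{theorem}

\begin{proof}
Compact discrete spaces are finite, so Theorem~\ref{t:cc} settles the first two properties. All the closedness properties follow from chain-finiteness by Theorem~\ref{t:T1}, and all imply $\cat e\TsLw$-closedness. It remains to show that the latter fails if $X$ contains a strictly monotone sequence $(c_n)$. We adjoin a limit of this sequence as in \cite{BB}, but use sequences instead of ultrafilters.

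Consider the semilattice $X^\w$ modulo eventual equality. Identify $X$ with the classes of constant sequences, and let $t\notin X$ be the class of $(c_n)$. The sets $T_n=\{t\}\cup\{c_k:k\ge n\}$ are chains. Topologize the subsemilattice $Y=X\cup X^1t$ so that the points of $X$ are isolated and the sets $xT_n$, $n\in\w$, form a base at $xt$. This is consistent: for large $n$ we have $xT_n=x'T_n$ if $xt=x't$, and $xT_n=\{xt\}$ if $xt\in X$. The equalities $x(x'T_n)=(xT_n)(x'T_n)=xx'T_n$ show that the multiplication is continuous.

If $xt\notin X$, then the monotone sequence $(xc_k)$ takes each value finitely often, so $xt$ can be separated from every point of $X$. For distinct $xt,x't\notin X$, choose $n$ with $xc_n\ne x'c_n$. Then $xT_n\cap x'T_n=\emptyset$. Indeed, an equality $xc_k=x'c_l$ with $k,l\ge n$ gives a contradiction when multiplied by $c_n$ in the increasing case, and by $t$ in the decreasing case. So $Y$ is Hausdorff.

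Each non-isolated point $xt$ lies in the compact open chain $xT_0$, which is isomorphic to $(\w+1,\min)$ in the increasing case and to $(\w+1,\max)$ in the decreasing case. Hence $Y\in\TsLw$, while $t\in\overline X\setminus X$.
\end{proof}

\section{Closedness in Hausdorff semitopological semilattices}

The proof of Theorem~\ref{t:filter} also yields the closedness theorem of \cite{OK}, once we add the device of that paper: each chosen point comes with a small set having it in its closure.

\begin{theorem}[Osipov, Kazachenko]
Every continuous homomorphism $h$ from a $k$-complete topologized semilattice $X$ to a Hausdorff semitopological semilattice $Y$ has closed image.
\end{theorem}

\begin{proof}
Give $X$ the weaker topology induced by $h$. It remains $k$-complete and becomes semitopological. For $y\in\overline{h(X)}$, the preimages of the neighborhoods of $y$ generate a filter $\F$, which is idempotent by the first paragraph of the proof of Theorem~\ref{t:T1}. We show by induction on $|\A|$ that for every non-empty $\A\subset\F$ there are $x\in X$ and $D\subset X$ with $|D|\le|\A|$ and $x\in\bigcap_{A\in\A}\overline{A\cap D}$. For $\A=\F$ this gives $h(x)=y$, since $Y$ is Hausdorff.

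For finite $\A$, take $x\in\bigcap\A$ and $D=\{x\}$. Now let $\A=\{A_\beta\}_{\beta<\kappa}$, where $\kappa=|\A|$ is infinite. For $\alpha<\kappa$, choose $x_\alpha$ and $D_\alpha$ by applying the inductive hypothesis to the family \eqref{eq:family}, where $P_\alpha$ now consists of $1$ and the finite products of points of $\bigcup_{\gamma<\alpha}D_\gamma$. By induction on $\alpha$, this family is still finite for finite $\alpha$ and of cardinality at most $|\alpha|$ for infinite $\alpha$.

Let $\beta\le\alpha$. Since $s\cdot(s^{-1}A_\beta)^\star\subset A_\beta^\star$, the continuity of shifts gives
$$sx_\alpha\in\overline{A_\beta^\star\cap P_{\alpha+1}},$$
first for $s\in\{1\}\cup(A_\beta^\star\cap P_\alpha)$, and then for all $s\in\overline{A_\beta^\star\cap P_\alpha}$. Put $D=X\cap\bigcup_{\alpha<\kappa}P_\alpha$, so that $|D|\le\kappa$. By induction on the number of factors, the subsemilattice generated by $\{x_\alpha:\beta\le\alpha<\kappa\}$ lies in $\overline{A_\beta\cap D}$. Lemma~\ref{l:nested} now provides the point $x$.
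\end{proof}

\end{document}
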